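\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Diamond-free negative Latin square graphs\\ and the nonexistence of the two-weight 430-cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a diamond-free strongly regular graph with parameters
$((n^2+3n-2)^2,\,n(n^2+3n-1),\,2,\,n(n+1))$ exists if and only if $n\in\{-2,2,3\}$.
This proves a conjecture of Mohammadian and Tayfeh-Rezaie and settles their open case $n=10$.
For every $\lambda\ge2$, the analogous family has no member with $n\ge2\lambda^2$.
We also prove that no $430$-cap of $\mathrm{PG}(6,4)$ meets every hyperplane in $78$ or $110$ points, a case left open by Calderbank in 1982.
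\end{abstract}

\section{Introduction}

A graph is \emph{diamond-free} if it has no induced $K_4$ minus an edge. Diamond-free strongly regular graphs are the collinearity graphs of partial quadrangles \cite{Cam}. By a $G(n,\lambda)$ we mean a diamond-free strongly regular graph with parameters
\[
(\nu,k,\lambda,\mu)=\big((n^2+3n-\lambda)^2,\ n(n^2+3n-\lambda+1),\ \lambda,\ n(n+1)\big),
\]
where $n$ is an integer and $0<\mu<k<\nu-1$.

\paragraph{Previous results.}
Bondarenko and Radchenko \cite{BR} proved that a $G(n,1)$ with $n>0$ exists exactly for $n\in\{1,2,4\}$. Mohammadian and Tayfeh-Rezaie \cite{MT} proved that a $G(n,2)$ has $n\in\{-2,2,3,10\}$ under an extra hypothesis: for all non-adjacent $u,v$, some further vertex is adjacent to none of $u$, $v$ and their common neighbours. They excluded $n=4$ unconditionally, conjectured that the hypothesis is unnecessary, and left $n=10$ open. We know of no later improvement, and of no upper bound on $n$ for any $\lambda\ge3$.

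The case $n=10$ contains an older problem. A \emph{cap} is a set of projective points with no three collinear. The work of Calderbank \cite{Cal} and of Tzanakis and Wolfskill \cite{TW} on caps with two hyperplane intersection sizes left undecided a $430$-cap in $\mathrm{PG}(6,4)$, which would give a $G(10,2)$. Bamberg \cite{Bam} showed that no hyperplane section of such a cap is Hill's $78$-cap.

\paragraph{New results.}

\begin{theorem}\label{A}
A $G(n,2)$, equivalently a partial quadrangle $\mathsf{PQ}(3,(n+3)(n^2-1)/3,n^2+n)$, exists if and only if $n\in\{-2,2,3\}$.
\end{theorem}

\begin{theorem}\label{B}
If $\lambda\ge2$ and $n\ge2\lambda^2$, there is no $G(n,\lambda)$.
\end{theorem}

\begin{theorem}\label{C}
No $430$-cap in $\mathrm{PG}(6,4)$ meets every hyperplane in $78$ or $110$ points. Equivalently, no linear $[430,7]$ code over $\F_4$ has nonzero weights $320,352$ and dual distance at least $4$.
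\end{theorem}

The bound in Theorem \ref{B} must grow with $\lambda$, since an ovoid of $\mathrm{PG}(3,q)$ gives a $G(q-1,q-2)$.

Apart from textbook facts, we use two published results.
\begin{itemize}
\item[(E1)] (Buekenhout \cite{Bue}, with the classical coordinatization of affine spaces.) Suppose a finite linear space has $q\ge4$ points on each line and more than $q^2$ points, and that any three non-collinear points generate an affine plane. Then $q$ is a prime power and the space is $\mathrm{AG}(a,q)$ for some $a$.
\item[(E2)] If $q\ge4$ is a prime power, $a\ge5$ is an integer, and $4q^{a/2}+4q+1$ is the square of an integer, then $(q,a)=(4,7)$. For $q=4$ see Beukers \cite[p.~401]{Beu}. The case $q\ge5$, which Theorem \ref{A} does not need, is due to Tzanakis and Wolfskill \cite{TW}.
\end{itemize}

From \cite{BR,MT} we take the use of a closed neighbourhood as a basis, and the plan of finding a linear structure that leads to a Diophantine equation. We obtain that structure differently, by decomposing short integral vectors that arise from the Norton algebra \cite{CGS}. Section \ref{cap} uses Teichm\"uller lifts, a familiar tool for Smith normal forms \cite{CSX}.

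\section{Proof of Theorem \ref{C}}\label{cap}

Suppose the cap exists. Let $x_1,\dots,x_{430}\in\F_4^7$ represent its points, and let $D$ be the set of their nonzero multiples. Put $\psi(t)=(-1)^{t+t^2}$ for $t\in\F_4$, and $\widehat X(y)=\sum_{x\in X}\psi(x\cdot y)$ for $X\subseteq\F_4^7$. If $y^\perp$ contains $i$ points of the cap, then $\widehat D(y)=4i-430$. Hence
\[
\widehat D=10+1280\cdot\one_{\{0\}}-128\cdot\one_{D^*},
\]
where $D^*$ is the set of $y$ with $i=78$. Fourier inversion gives
\[
\widehat{D^*}=10+1280\cdot\one_{\{0\}}-128\cdot\one_{D}.
\]
So $|D^*|=1290$, and $D^*$ consists of the nonzero multiples of vectors $y_1,\dots,y_{430}$.

Let $\mathcal O=\mathbb Z[\omega]$ with $\omega=e^{2\pi i/3}$, and identify $\mathcal O/2\mathcal O$ with $\F_4$. Let $\chi:\F_4\to\{0,1,\omega,\omega^2\}$ be the multiplicative map with $\chi(t)\equiv t\pmod2$. Define a square matrix by $W_{ij}=\chi(x_i\cdot y_j)$. Since $2\chi(t)=\sum_{a\ne0}\overline{\chi(a)}\psi(at)$,
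\[
(WW^*)_{ii'}=\frac1{12}\sum_{a,a'\ne0}\overline{\chi(a)}\chi(a')\,\widehat{D^*}(ax_i+a'x_{i'}).
\]
For $i\ne i'$ the cap property gives $ax_i+a'x_{i'}\notin D\cup\{0\}$, so the sum vanishes. For $i=i'$ the right side is $(3\cdot1290+3\cdot118)/12$. Thus
\[
WW^*=352I=2^5\cdot11\,I.
\]

If $\xi\equiv\chi(t)\pmod2$, then $\xi^4\equiv\chi(t)^4=\chi(t)\pmod8$. Therefore $W\equiv W'\pmod8$, where
\[
W'_{ij}=\Big(\sum_{r=1}^7\chi(x_{ir})\chi(y_{jr})\Big)^4 .
\]
There are $\binom{10}4=210$ monomials of degree $4$ in seven variables, so $W'$ has rank at most $210$. Hence $\Lambda=\{v\in\mathcal O^{430}:vW'=0\}$ is a direct summand of $\mathcal O^{430}$ of rank at least $220$. For $v,v'\in\Lambda$,
\[
352\,vv'^*=(vW)(v'W)^*\equiv0\pmod{64},
\]
so $vv'^*\equiv0\pmod2$. The reduction of $\Lambda$ is thus a subspace of $\F_4^{430}$ of dimension at least $220$ that is totally isotropic for the standard Hermitian form. Such a subspace has dimension at most $215$, a contradiction. \qed

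\section{The local identity and good pairs}

From now on $G$ is a $G(n,\lambda)$ with $\lambda\ge2$ and $n\ge\lambda^2$. It has vertex set $V$, adjacency matrix $A$ and neighbourhoods $\Gamma(u)$. Put
\[
s=\lambda+1,\quad q=\lambda+2,\quad d=n-\lambda,\quad N=n^2+3n-\lambda,\quad c=n/N,\quad T=k/s .
\]
Note that $d\ge\lambda$ and $d+s=n+1$. \emph{Clique} always means maximal clique. Each clique has $q$ vertices, each edge lies in one clique, and each vertex lies in $T$ cliques. A vertex outside a clique has at most one neighbour in it. We write $[P]$ for the indicator of a statement $P$.

We have $(A-nI)(A-\theta I)=\mu J$ with $\theta=n-N=-(\mu+d)$. The $\theta$-eigenspace $U$ has orthogonal projection $E=(nI-A+cJ)/N$ and dimension $k$. Let $b_u$ be column $u$ of $A-nI$.

Say that $f\in\mathbb R^V$ has \emph{level} $\ell$ if $Af=\theta f+\ell\mu\one$. In that case $\sum f=\ell nN$. The vectors having a level form the space $U\oplus\mathbb R\one$, and $b_u$ and $c\one$ have level $1$. For $f,g$ of levels $\ell,\ell'$ put
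\[
Q(f,g)=\frac{\ip fg-\mu\ell\ell'}{N},\qquad \varepsilon(f)=Q(f,f)-\ell n .
\]
We call $\varepsilon(f)$ the \emph{excess} of $f$. The definitions give
\begin{equation}\label{basic}
Q(f,b_w)=-f(w),\qquad \varepsilon(f-b_w)=\varepsilon(f)+2(n+f(w)),\qquad \sum f(f-1)=N\varepsilon(f)+\mu\ell^2 .
\end{equation}

\begin{lemma}\label{local}
Fix $w\in V$. For a clique $K\ni w$ put $\sigma_K(f)=\sum_{y\in K\setminus w}f(y)$. If $f,g$ have levels $\ell,\ell'$, then
\[
(n+1)d\,Q(f,g)+\mu(\ell-f(w))(\ell'-g(w))=d\sum_{y\sim w}f(y)g(y)+\sum_{K\ni w}\sigma_K(f)\sigma_K(g).
\]
\end{lemma}

\begin{proof}
On $\Gamma(w)$, the matrix $nI-A$ consists of $T$ blocks $(n+1)I-J_s$, with eigenvalues $n+1$ and $d$. Adjoining $w$ gives the Schur complement $n-k/d=-n(n+1)^2/d\ne0$. So the $k+1$ vectors $b_y$, $y\in\Gamma(w)\cup\{w\}$, form a basis of $U\oplus\mathbb R\one$, and it suffices to let $g$ be one of them. For $g=b_w$ both sides equal $(n+1)(Af)(w)$. For $g=b_y$ with $y\sim w$ both sides equal $-(n+1)df(y)$.
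\end{proof}

Let $p=p(u,v,w)$ be the number of common neighbours of $u,v,w$. For $v,w\notin\Gamma(u)\cup\{u\}$, let $p'$ be the number of cliques through $u$ in which $v$ and $w$ have distinct neighbours. Lemma \ref{local} at $u$, applied to $b_v$ and $b_w$, recovers a relation from \cite{MT}:
\begin{equation}\label{pp}
(d+1)p+p'=\mu-(n+1)d\,[v\sim w]\qquad(v\ne w).
\end{equation}

Let $x_u=c\one-b_u$ be column $u$ of $NE$, and put $x_X=\sum_{u\in X}x_u$. Then $\ip f{x_u}=Nf(u)$ for $f\in U$. For $f\in U$ define an operator on $U$ by $R_fg=NE(fg)$, where $fg$ is the pointwise product. The form $\ip{R_fg}{g'}=N\sum fgg'$ is symmetric in its three arguments. Write $R_u=R_{x_u}$ and $R_X=R_{x_X}$. Let $U_u$ consist of the $f\in U$ that are constant on $K\setminus u$ for each clique $K\ni u$, and let $P_u$ be the orthogonal projection onto $U_u$.

\begin{lemma}\label{proj}
The space $U_u$ is spanned by $x_u$ and the $x_K$ for cliques $K\ni u$. Moreover $R_u=sP_u-I$, and so $R_u^2=(\lambda-1)R_u+\lambda I$.
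\end{lemma}

\begin{proof}
The listed vectors lie in $U_u$. A vector of $U_u$ orthogonal to all of them vanishes on $\Gamma(u)\cup\{u\}$, so it is zero by Lemma \ref{local}. For $f,g\in U$,
\[
\ip{R_uf}g=n\ip fg-N\Big(\sum_{y\sim u}f(y)g(y)-nf(u)g(u)\Big).
\]
If $f\in U_u$, Lemma \ref{local} shows that the bracket is $d\ip fg/N$, so $R_uf=\lambda f$. The orthogonal complement of $U_u$ is spanned by the vectors $f=x_v-x_{v'}$ with $v,v'\in K\setminus u$ for a clique $K\ni u$. Such an $f$ has $f(u)=0$ and all clique sums $\sigma$ equal to zero. The bracket is then $(n+1)\ip fg/N$, so $R_uf=-f$.
\end{proof}

Define $f_{uv}=\lambda c\one-R_ux_v$. This vector has level $\lambda$.

\begin{lemma}\label{fuv}
The number $f_{uv}(w)$ is an integer and is symmetric in $u,v,w$. If $u,v$ are distinct and non-adjacent, then $\varepsilon(f_{uv})=0$ and
\[
f_{uv}(w)=\begin{cases}0&\text{if $w\in\{u,v\}$ or $w$ is adjacent to both $u$ and $v$},\\
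p(u,v,w)\in\{0,1\}&\text{if $w$ is adjacent to exactly one of $u,v$},\\
p(u,v,w)-n&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Expand $f_{uv}(w)=\lambda c-\sum x_ux_vx_w$, using $\sum b_u=nN$ and $\ip{b_u}{b_v}=\mu-Nb_u(v)$. This gives
\[
f_{uv}(w)=\sum b_ub_vb_w+n\big(b_u(v)+b_u(w)+b_v(w)\big)-n,
\]
which proves everything except the statement on the excess. For distinct non-adjacent $u,v$,
\begin{equation}\label{norms}
\ip{R_ux_v}{x_v}=\ip{R_vx_v}{x_u}=\lambda n,\qquad \|x_v\|^2=n+nN.
\end{equation}
Lemma \ref{proj} now gives $\|R_ux_v\|^2=\lambda^2n+\lambda nN$. Hence $\|f_{uv}\|^2=\lambda^2\mu+\lambda nN$, as required.
\end{proof}

Call a pair of distinct non-adjacent vertices $u,v$ \emph{good} if $f_{uv}=b_{z_1}+\dots+b_{z_\lambda}$ for some vertices $z_i$.

\begin{lemma}\label{line}
If $u,v$ is good, then $L=\{u,v,z_1,\dots,z_\lambda\}$ is an independent set of size $q$, determined by $u,v$. Any two distinct $y,y'\in L$ form a good pair, with $f_{yy'}=\sum_{z\in L\setminus\{y,y'\}}b_z$.
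\end{lemma}

\begin{proof}
We have $0=\varepsilon(f_{uv})=2\sum_{i<j}(n[z_i=z_j]-[z_i\sim z_j])$. Since $n>\binom\lambda2$, the $z_i$ are distinct and pairwise non-adjacent. They are therefore the positions of the negative entries of $f_{uv}$. As $f_{uv}(u)=f_{uv}(v)=0$, the first assertion follows.

Now $sP_ux_v=x_{L\setminus u}$. Applying $P_u$ shows that $P_ux_v$ is the average of the vectors $P_ux_z$, $z\in L\setminus u$. By \eqref{norms} these all have the same norm as $P_ux_v$, so they all equal $P_ux_v$. This gives the formula for $f_{uz}$. Repeating the argument with $z$ as base point gives it for all pairs.
\end{proof}

\section{Short integral vectors}

Let $f$ be an integral vector of level $\ell$ and excess $\varepsilon$, and put $h=f(f-1)\ge0$. Fix a vertex $w$ and write $f(w)=-m$. The sums $\sigma_K=\sigma_K(f)$ at $w$ have total
\[
S=(Af)(w)=\mu(\ell+m)+dm.
\]
For each integer $i$, integrality gives
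\[
D_i:=d\,(Ah)(w)+\sum_{K\ni w}(\sigma_K-i)(\sigma_K-i-1)\ \ge\ 0 .
\]
Lemma \ref{local} evaluates $D_0$, and $D_i=D_0-2iS+i(i+1)T$. Using $k=\mu(n+2)-sn$ and $d(d+1+2\lambda)=\mu-\lambda s$, we obtain
\begin{align}
D_0&=(n+1)d\varepsilon+\mu\big[(\ell+m)(\ell+m-1)-dm\big]-d(d+1)m,\label{D0}\\
D_\lambda&=(n+1)d\varepsilon+\mu\big[\ell(\ell-1)-(m-\lambda)(n-m-2\ell+2)\big]-\lambda s(n-m).\label{Dl}
\end{align}

\begin{lemma}\label{zero}
An integral vector of level $0$ and excess at most $d$ is zero.
\end{lemma}

\begin{proof}
Otherwise it has an entry $f(w)=-m<0$. We have $m^2\le\|f\|^2E_{ww}=\varepsilon n(1+1/N)<n^2$, and $(n+1)d\varepsilon\le\mu d$. If $m\le d$, then $D_0<\mu[d-m(d+1-m)]\le0$. If $d<m<n$, then $m-\lambda$ and $n-m+2$ are positive integers with sum $d+2$. Their product exceeds $d$, so $D_\lambda<0$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{neg}
An integral vector $f$ of level $\ell\ge1$ has a negative entry if $\ell=1$ or $\ell(\lambda+3)\le n+2$.
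\end{lemma}

\begin{proof}
Suppose $f\ge0$. Some entry $f(w)$ is positive. If $\ell=1$, then $(Af)(w)<0$, which is absurd. In general, Lemma \ref{local} and the inequality $\sigma_K^2\le s\sum_{K\setminus w}f^2$ give, for every $w$,
\[
A(f^2)(w)\ge dQ(f,f)+n(\ell-f(w))^2 .
\]
Multiply by $f(w)$ and sum over $w$. The left side becomes $\sum f^2\,(\mu\ell-(\mu+d)f)$. Since $\mu\le N$,
\[
Q(f,f)\sum f=\ell n\Big(\sum f^2-\mu\ell^2\Big)\ge\ell n\sum f^2-\ell^2\sum f.
\]
Collecting terms gives
\[
\sum f\cdot\big[n\ell(\lambda+3)f-(n(n+2)+d)f^2-\lambda\ell^2\big]\ge0 .
\]
If $\ell(\lambda+3)\le n+2$, the bracket is negative wherever $f\ge1$, a contradiction.
\end{proof}

\begin{prop}\label{large}
If $n\ge2\lambda^2$, then every pair of distinct non-adjacent vertices is good.
\end{prop}

\begin{proof}
Put $\varepsilon_\ell=2\lambda(\lambda-1)-2\ell(\ell-1)$. We show by induction on $\ell=0,\dots,\lambda$ that an integral $f$ of level $\ell$ and excess $\varepsilon\le\varepsilon_\ell$ is a sum of $\ell$ vectors $b_z$. The case $\ell=\lambda$ applies to $f_{uv}$. We have $d\ge2\lambda(\lambda-1)+\lambda$, so the case $\ell=0$ is Lemma \ref{zero}.

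Let $\ell\ge1$. Since $\lambda(\lambda+3)\le2\lambda^2+2$, Lemma \ref{neg} gives an entry $f(w)=-m<0$. Note that $(n+1)d\varepsilon\le\mu\varepsilon_\ell$.

Suppose $1\le m\le\lambda$. Then $D_0<\mu[\varepsilon_\ell+(\ell+m)(\ell+m-1)-dm]$. At $m=1$ the bracket is $2\lambda(\lambda-1)+\ell(3-\ell)-d\le0$. Its successive differences in this range are $2(\ell+m)-d\le4\lambda-2-d\le0$. So $D_0<0$, which is impossible.

Suppose $\lambda<m\le n-2\ell+1$. Then $(m-\lambda)(n-m-2\ell+2)\ge d-2\ell+1$, so
\[
D_\lambda<\mu\big[2\lambda(\lambda-1)+\ell(3-\ell)-1-d\big]<0,
\]
which is again impossible.

Hence $n-m\le2\ell-2$. By \eqref{basic}, $f-b_w$ has excess at most $\varepsilon_\ell+4(\ell-1)=\varepsilon_{\ell-1}$, and the induction hypothesis applies to it.
\end{proof}

\section{From good pairs to an affine space}

Theorem \ref{B} follows from Proposition \ref{large} and the next result, which needs only the standing assumption $n\ge\lambda^2$.

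\begin{prop}\label{notall}
Some pair of distinct non-adjacent vertices is not good.
\end{prop}

Throughout this section, suppose that all such pairs are good. For $u\ne v$, define the \emph{line} $uv$ to be the clique on $u,v$ if $u\sim v$, and the independent set of Lemma \ref{line} otherwise. This makes $V$ a linear space with $q$ points on each line. In both cases
\begin{equation}\label{prod}
sP_ux_v=x_{uv}-x_u,\qquad R_ux_v=x_{uv}-x_u-x_v .
\end{equation}
For a clique this holds because $x_{uv}-x_u\in U_u$ and $x_v-x_{v'}\perp U_u$ for $v'\in uv\setminus u$. In particular, $x_L\in U_u$ and $R_ux_L=\lambda x_L$ for every line $L\ni u$.

For non-collinear $v,w,z$ put
\[
\rho(v,w,z)=|\Gamma(z)\cap vw|+[v\sim w].
\]
This depends only on $z$ and the line $vw$. By \eqref{prod} it equals $f_{vw}(z)$ plus the number of edges among $v,w,z$, so it is symmetric in $v,w,z$. Also $\rho\le2$: if $z\sim y\in vw$ and $y'\in vw\setminus y$, then $\rho(v,w,z)=\rho(z,y,y')$, and $y'$ has at most one neighbour in the clique $zy$.

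Let $L,M$ be distinct lines through $u$. A \emph{transversal} is a line $vw$ with $v\in L\setminus u$ and $w\in M\setminus u$. For $z\notin L\cup M$, let $Z(z)\le s$ be the number of transversals through $z$. Then $\sum Z=\lambda s^2$, and \eqref{prod} gives
\begin{equation}\label{LM}
R_Lx_M=\lambda x_{L\cup M}+\sum_zZ(z)x_z .
\end{equation}
Let $r$ be the number of cliques among $L,M$. The value $\rho(u,v,w)=r+|\Gamma(w)\cap(L\setminus u)|$ is independent of $v\in L\setminus u$ and $w\in M\setminus u$. Call $(L,M)$ \emph{reduced of type $r$} if this value is $r$, that is, if every transversal is independent.

For a reduced pair and a point $z\notin L\cup M$ on a transversal $vw$, we have $\rho(u,v,z)=\rho(u,w,z)=\rho(u,v,w)=r$. It follows that
\begin{equation}\label{nb}
z\nsim u,\qquad|\Gamma(z)\cap L|=[M\text{ is a clique}],\qquad|\Gamma(z)\cap M|=[L\text{ is a clique}].
\end{equation}
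A line joining $z$ to a neighbour is not a transversal. So $Z\le\lambda$ for reduced pairs of types $1$ and $2$.

Call a reduced pair \emph{regular} if $Z$ takes only the values $0$ and $\lambda$. For $f\in U$ put
\[
\kappa_L(f)=\lambda q\ip{R_Lf}f-\|R_Lf\|^2 .
\]

\begin{lemma}\label{curv}
If $(L,M)$ is reduced and $Z\le\lambda$, then $\kappa_L(x_M)\ge0$. Equality implies that the pair is regular.
\end{lemma}

\begin{proof}
Put $g=R_Lx_M$. For $v\in L$ we have $Ng(v)=\ip{R_vx_L}{x_M}=\lambda\ip{x_L}{x_M}$, and likewise on $M$. So on $L\cup M$ the vector $g$ has the constant value $\gamma=\lambda(q^2c+n-rs)$. The coefficients in \eqref{LM} sum to $\lambda q^2$. Hence
\[
\kappa_L(x_M)=N\sum_zZ(z)\,(\gamma-g(z)).
\]
Fix $z$ with $Z(z)>0$, and put $t=\lambda-Z(z)$, so that $0\le t\le\lambda-1$. Let $\delta$ be the sum of $r-\rho(v,w,z)$ over the transversals $vw$ not containing $z$. Evaluating \eqref{LM} at $z$ with the help of \eqref{nb} gives
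\[
g(z)=\lambda q^2c-\lambda r+nZ(z)-\big(r(s^2-Z(z))-\delta-rs\big).
\]
Therefore $\gamma-g(z)=(n+r)t-\delta$.

If $zv$ is a transversal, meeting $M$ in $w'\ne w$, then $\rho(v,w,z)=\rho(w',w,z)=\rho(w',u,z)=r$. The same holds with $L$ and $M$ interchanged. So $\delta$ involves only the $t+1$ points $v$ and the $t+1$ points $w$ that lie on no transversal through $z$. These include the $r$ neighbours of $z$ in $L\cup M$. Since $\rho(v,w,z)\ge[v\sim z]+[w\sim z]$, we get $\delta\le r(t+1)^2-r(t+1)$. Thus $\gamma-g(z)\ge t(n-rt)$. Finally $n>2(\lambda-1)\ge rt$, so this lower bound is positive unless $t=0$.
\end{proof}

By a \emph{plane} we mean a subspace with $q^2$ points. It is an affine plane of order $q\ge4$, so any three non-collinear points in it generate it.

\begin{lemma}\label{plane}
Suppose all reduced pairs of type $r$ are regular. Then every non-collinear triple with $\rho=r$ lies in a plane.
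\end{lemma}

\begin{proof}
Such a triple $v,w,z$ lies in the subspace generated by a reduced pair of type $r$. If $vw$ is a clique, take $(vw,zy)$, where $y\in vw$ is chosen adjacent to $z$ if possible. Otherwise take $(zy,zy')$, where the distinct points $y,y'\in vw$ include all neighbours of $z$ on $vw$.

So let $(L,M)$ be reduced of type $r$, meeting in $u$. Put $\Pi^\circ=\{z:Z(z)>0\}$ and $\Pi=\Pi(L,M)=L\cup M\cup\Pi^\circ$. By regularity $|\Pi^\circ|=s^2$ and $|\Pi|=q^2$. We show that $\Pi$ is a subspace.

Fix $v\in L\setminus u$. The transversals through $v$ cover $s\lambda$ points of $\Pi^\circ$, leaving a set $X$ of $s$ points. Let $z\in X$ and $M'=vz$. Then $M'$ misses $M$, and $zv'$ is a transversal for every $v'\in L\setminus\{u,v\}$. By \eqref{nb}, $M'$ is a clique exactly when $M$ is. Since $\rho(v,u,z)=r$, the pair $(L,M')$ is reduced of type $r$.

Take one such transversal $zv'$, meeting $M$ in $w$. It is also a transversal of $(L,M')$, so $w$ lies on $\lambda$ transversals of $(L,M')$. As $wu=M$ misses $M'$, these are the lines $wv''$ with $v''\in L\setminus\{u,v\}$. They are transversals of $(L,M)$ too, so they meet $M'$ in $\lambda$ distinct points of $X$. Thus every line joining $v$ to a point of $X$ contains at least $\lambda$ points of $X$. Since $2\lambda>s$, the set $M_v=X\cup\{v\}$ is a single line.

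Consequently $\Pi$ is a union of lines through $v$. By symmetry this holds for every point of $(L\cup M)\setminus u$.

Each point of $\Pi(L,M_v)$ outside $L\cup M_v$ lies on $\lambda\ge2$ transversals of $(L,M_v)$. One of them avoids $u$, and so lies in $\Pi$. Hence $\Pi(L,M_v)=\Pi$. The previous paragraph, applied to $(L,M_v)$, shows that $\Pi$ is also a union of lines through $u$, and through each point of $X$. Every point of $\Pi^\circ$ lies on some $M_v$, so $\Pi$ is a subspace.
\end{proof}

\begin{lemma}\label{reg}
All reduced pairs are regular.
\end{lemma}

\begin{proof}
\emph{Type $2$.} On $U$ we have $I=N^{-2}\sum_wx_wx_w^{\top}$ and $R_f=N^{-1}\sum_wf(w)x_wx_w^\top$. Also $\sum_wR_w=0$ and $\sum_wf(w)R_w=NR_f$. Using Lemma \ref{proj}, we get $\tr R_f=0$ and
\begin{align*}
\tr(R_fR_g)&=N^{-2}\sum_w\ip{R_w^2f}g=\lambda\ip fg,\\
\tr(R_fR_g^2)&=N^{-1}\sum_wf(w)\ip{R_w^2g}g=(\lambda-1)\ip{R_fg}g .
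\end{align*}
Let $L$ be a clique through $u$. Since $q\ip{x_u}{x_L}=\|x_L\|^2$ and $sP_u=R_u+I$,
\begin{equation}\label{trace}
s\tr\big(P_u(\lambda qR_L-R_L^2)\big)=\big(\lambda^2-(\lambda-1)\lambda-\lambda\big)\|x_L\|^2=0 .
\end{equation}
For $f\in U_u$, Lemma \ref{local} at $u$ gives $\sum_K\sigma_K^2=sd\|f\|^2/N+snf(u)^2$. Moreover $\ip f{x_K}=N(f(u)+\sigma_K)$ and $\sum_K\sigma_K=\theta f(u)$. Therefore, for some constant $c'$,
\[
\sum_{K\ni u}x_Kx_K^\top=Nsd\,P_u+c'x_ux_u^\top .
\]
From $R_Lx_u=\lambda x_L$ and $R_Lx_L=\lambda qx_L$ we get $\kappa_L(x_u)=\kappa_L(x_L)=0$. So \eqref{trace} gives $\sum_{K\ne L}\kappa_L(x_K)=0$, the sum being over cliques through $u$. Each pair $(L,K)$ is reduced of type $2$, so each is regular by Lemma \ref{curv}.

\emph{An observation.} Let $L$ be any line through $u$. Suppose that, for each clique $K\ne L$ through $u$, the lines $L,K$ lie in a plane $\Pi$. Then \eqref{LM} gives $R_Lx_K=\lambda x_\Pi$. Also $x_\Pi\in U_y$ for all $y\in\Pi$, so $R_Lx_\Pi=\lambda qx_\Pi$. Thus $\lambda qR_L-R_L^2$ kills each such $x_K$, as well as $x_L$ and $x_u$. It therefore kills $U_u$. Hence $\kappa_L(x_M)=0$ for every line $M\ni u$.

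\emph{Type $1$.} By type $2$ and Lemma \ref{plane}, the observation applies to every clique $L$. By Lemma \ref{curv}, pairs of type $1$ are regular.

\emph{Type $0$.} By Lemma \ref{plane}, any clique and any point outside it now lie in a plane. So the observation applies to every line $L$, and it remains to check that $Z\le\lambda$.

Suppose $Z(z)=s$, and put $f=x_L-x_M\in U_u$. The lines through $z$ match $L\setminus u$ with $M\setminus u$, so $P_zf=0$ by \eqref{prod}. Let $K$ be a clique through $u$. By \eqref{nb}, $z\notin K$. Let $\Pi$ be the plane on $K$ and $z$, and let $K'$ be the line of $\Pi$ through $z$ parallel to $K$. Then $sP_ux_{K'}=x_\Pi-x_K$, and $x_\Pi,x_{K'}\in U_z$. Hence
\[
\ip f{x_K}=\ip f{x_\Pi}-s\ip f{x_{K'}}=0 .
\]
Also $f(u)=0$, so $f=0$ by Lemma \ref{proj}. But $f(v)=n$ for $v\in L\setminus u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notall}]
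Since $n\ge\lambda^2\ge q$, we have $N=(n+1)(n+2)-q>q^2$. By Lemmas \ref{plane} and \ref{reg} and (E1), the linear space is $\mathrm{AG}(a,q)$, with $q^a=N^2$ and $a\ge5$. Now
\[
(2n+3)^2=4N+4q+1=4q^{a/2}+4q+1,
\]
so (E2) gives $q=4$, $a=7$ and $n=10$.

Let $L,L'$ be distinct parallel lines. Take $v\in L$ and distinct $w,w'\in L'$. Choose $y\in vw\setminus\{v,w\}$, and let $w'y$ meet $L$ in $v'$. Then
\[
\rho(w,v,v')=\rho(y,v,v')=\rho(y,v,w')=\rho(w,v,w').
\]
That is, $|\Gamma(w)\cap L|+[L\text{ is a clique}]=|\Gamma(v)\cap L'|+[L'\text{ is a clique}]$. Summing over $v\in L$ and $w\in L'$ shows that $L$ is a clique exactly when $L'$ is.

Thus two points of $\F_4^7$ are adjacent exactly when their direction lies in a fixed set $\mathcal C$ of $T=430$ points of $\mathrm{PG}(6,4)$. This set is a cap, since every triangle of $G$ lies in a line. The non-principal eigenvalues of this Cayley graph are $4|H\cap\mathcal C|-430$, for hyperplanes $H$. They equal $10$ or $-118$, so $|H\cap\mathcal C|\in\{110,78\}$. This contradicts Theorem \ref{C}.
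\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\lambda=2$. For $n\le1$, the condition $0<\mu<k<\nu-1$ leaves only $n=-2$. Examples for $n=-2,2,3$ are the $4\times4$ rook's graph and the Cayley graphs defined by a hyperoval of $\mathrm{PG}(2,4)$ and by an ovoid of $\mathrm{PG}(3,4)$. Theorem \ref{B} excludes $n\ge8$. It remains to exclude $n=4,5,6,7$.

\subsection*{The cases $n=4$ and $n=5$}

For $n=4$ we recall the argument of \cite{MT}. Take a clique $\{y,v_1,v_2,v_3\}$ and a neighbour $u$ of $y$ outside it. Each $v_i$ has neighbours in $19$ of the $35$ cliques through $u$ that avoid $y$. By \eqref{pp}, any two of these $19$-sets share $7$ cliques. Their union has size at least $57-21>35$, which is impossible.

For $n=5$, the nonzero eigenvalues of $5I-A$ are $38$, with multiplicity $195$, and $-190$. Consider its quadratic form modulo the radical, over $\mathbb Q_3$. The principal minors of order $196$ sum to $-190\cdot38^{195}$, so one of them is prime to $3$. The form therefore has a diagonalization with unit entries $a_i$, and its Hasse invariant $\prod_{i<j}(a_i,a_j)_3$ is $1$.

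On the other hand, the basis in Lemma \ref{local} splits the form into $65$ blocks $6I-J_3\cong\langle9,12,36\rangle$ and the form $\langle-60\rangle$. As $-20$ is a $3$-adic square, this is $\langle1\rangle^{130}\perp\langle3\rangle^{66}$. Its Hasse invariant is $(3,3)_3^{\binom{66}2}=(-1)^{2145}=-1$, a contradiction.

\subsection*{Two tools for $n=6$ and $n=7$}

Here $(d,\mu,N,T)$ is $(4,42,52,106)$ or $(5,56,68,161)$, respectively. We show that all non-adjacent pairs are good, contradicting Proposition \ref{notall}.

\begin{lemma}\label{one}
Let $n\in\{6,7\}$, and let $u,v$ be distinct and non-adjacent. If $f_{uv}$ has an entry at most $2-n$, then the pair $u,v$ is good.
\end{lemma}

\begin{proof}
All entries of $f_{uv}$ are at least $-n$. Subtracting the appropriate $b_z$ therefore gives an integral $g$ of level $1$ and excess $\varepsilon\in\{0,2,4\}$. If some $g(w)\le-n$, then $g=b_w$ by \eqref{basic} and Lemma \ref{zero}, and we are done. Suppose there is no such entry.

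By Lemma \ref{neg}, $g$ has a negative entry. Let $-m$ be any such entry. If $3\le m<n$, then $D_2<4(n+1)d-\mu(n-3)<0$. If $m=2$, then $D_0\le-12$ for $n=6$ and $D_0\le-124$ for $n=7$. If $m=1$, then $D_0=28\varepsilon-104$ for $n=6$ and $D_0=40\varepsilon-198$ for $n=7$. Hence $n=6$, $\varepsilon=4$ and $g\ge-1$.

Put $X=g^{-1}(-1)$, $g^+=g+\one_X$ and $h=g(g-1)$. Then $\sum g^+=312+|X|$. Also $\sum h=250$, so $|X|\le125$.

At $w\in X$ we have $S=88$ and $D_0=8$. So $(Ah)(w)\le2$, and if equality holds then every $\sigma_K$ is $0$ or $1$. Consequently the cliques through $w$ that contain no other point of $X$ have total $g^+$-weight at least $87$.

For $z\in V$, let $\Omega(z)$ be the sum of $(g(y)-g(y'))^2$ over the edges $yy'$ inside $\Gamma(z)$. Each of the cliques just described contributes at least $2$ to $\Omega(z)$ at each of its vertices $z\ne w$. So
\[
\sum g^+\Omega\ge174|X|.
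\]
Next, $Ag=42-46g$ is negative wherever $g\ge1$. So
\[
\sum g^+\cdot Ah=\sum h\cdot Ag+\sum_{w\in X}(Ah)(w)\le178|X| .
\]
Finally, $\Omega(z)=3A(g^2)(z)-\sum_{K\ni z}\sigma_K^2$. Lemma \ref{local}, with $Q(g,g)=10$, then gives
\[
7Ah-\Omega=42g^2+238g+28,
\]
which is at least $308$ wherever $g\ge1$. Multiplying by $g^+$ and summing gives $308(312+|X|)\le(7\cdot178-174)|X|$. Thus $764|X|\ge96096$, contradicting $|X|\le125$.
\end{proof}

From now on $u,v$ are distinct and non-adjacent, $f=f_{uv}$ and $h=f(f-1)$. Then $\sum h=4\mu$. By Lemma \ref{fuv}, $p(u,v,w)=f(w)+n$ wherever $h(w)\ne0$. At a common neighbour $y$ of $u,v$ we have $f(y)=0$, so $D_0=2\mu$. Thus the even integer $(Ah)(y)$ is at most $2\mu/d$. Summing over these $y$ gives
\begin{equation}\label{third}
\sum h\cdot(f+n)\le\begin{cases}20\mu&\text{if }n=6,\\22\mu&\text{if }n=7.\end{cases}
\end{equation}

\subsection*{The case $n=7$}

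If $f\ge-1$, the left side of \eqref{third} is at least $24\mu$. So $f$ has an entry $-m\le-2$. The values $m=2,3,4$ give $D_1=-94$, $D_2=-24$ and $D_2=-18$, respectively. Hence $m\ge5$, and the pair is good by Lemma \ref{one}.

\subsection*{The case $n=6$}

Fix $u$, and let $\Delta=V\setminus(\Gamma(u)\cup\{u\})$. Let $B$ be the set of $v\in\Delta$ for which the pair $u,v$ is not good, and suppose $B\ne\emptyset$. For $v\in\Delta$ put $Y(v)=\sum h\cdot(f+2)$, and let $j(v)$ be the number of entries of $f=f_{uv}$ equal to $2$.

Each $v\in\Delta$ has $276$ neighbours $w\in\Delta$. Of these, $84$ have $p(u,v,w)=1$ and $192$ have $p(u,v,w)=0$. There are $2108$ further vertices in $\Delta\setminus v$.

\medskip\noindent\emph{Step 1: for $v\in B$, all entries of $f$ are at least $-1$, except possibly one entry $-3$.}

Lemma \ref{one} excludes entries below $-3$, and an entry $-2$ gives $D_1=-12$. Suppose $f(w)=f(w')=-3$ with $w\ne w'$. At $w$ put $H=(Ah)(w)$ and $\tau_K=3-\sigma_K$. Then
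\[
\sum_K\tau_K=96,\qquad D_2=4H+\sum_K\tau_K(\tau_K-1)=24 .
\]
Since $h(w')=12>H$, we have $w'\nsim w$. Let $\mathcal S$ be the set of $42$ cliques through $w$ that contain a neighbour of $w'$. Apply Lemma \ref{local} at $w$ to $f$ and $b_{w'}$, and use $f\le1+h/2$:
\[
294=4\sum_{y\in\Gamma(w)\cap\Gamma(w')}f(y)+\sum_{K\in\mathcal S}\sigma_K\le168+2H+126-\sum_{K\in\mathcal S}\tau_K .
\]
So the other $64$ cliques have $\sum\tau_K\ge96-2H$. Since $\tau(\tau-1)\ge2(\tau-1)$ for integers $\tau$, we get $D_2\ge4H+2(32-2H)=64$, a contradiction.

\medskip\noindent\emph{Step 2: the mean of $Y$ on $\Delta$ is at least $208/5$.}

If $v\notin B$, then $f$ has two entries $-6$ and $42$ entries $2$, and its other entries are $0$ or $1$. So $Y(v)=0$. If $v\in B$, Step 1 gives
\[
Y(v)=168+\sum h\cdot(f+1)\ge144+6j(v).
\]
By \eqref{third}, $Y(v)\le168$, so $j(v)\le4$ on $B$.

Let $v\in B$, and let $w$ be one of its $84$ neighbours in $\Delta$ with $f_{uv}(w)=1$. Suppose $w\notin B$, say $f_{uw}=b_z+b_{z'}$. Since $f_{uw}(v)=1$, we may assume $v\sim z$. By Lemma \ref{line}, $f_{uz'}=b_w+b_z$, so $f_{uv}(z')=f_{uz'}(v)=2$. The vertex $z'$ determines $\{w,z\}$. Hence $v$ has at least $84-2j(v)$ neighbours in $B$.

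Let $\alpha=|B|/|\Delta|$, and let $\bar\jmath\in[0,4]$ be the mean of $j$ on $B$. The graph on $\Delta$ is $276$-regular, and by interlacing its second eigenvalue is at most $6$. So the mean degree within $B$ is at most $6+270\alpha$, which gives $\alpha\ge(78-2\bar\jmath)/270$. The mean of $Y$ on $\Delta$ is therefore at least
\[
\frac{(78-2\bar\jmath)(144+6\bar\jmath)}{270}\ge\frac{78\cdot144}{270}=\frac{208}5 .
\]

\medskip\noindent\emph{Step 3: the mean of $Y$ on $\Delta$ is at most $288/7$.}

For each clique $K\ni u$, assign to the points of $K\setminus u$ three vectors in $\mathbb R^2$ with squared norm $2$ and mutual inner products $-1$. For $v\in\Delta$, let $\xi_K(v)$ be the vector assigned to its neighbour in $K$, or $0$ if it has none. Define
\[
\Xi(v)=\big(\,[\xi_{K''}(v)\ne0]\ \xi_K(v)\otimes\xi_{K'}(v)\,\big)_{K,K',K''},
\]
indexed by ordered triples of distinct cliques through $u$. With $p,p'$ as in \eqref{pp},
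\[
\ip{\Xi(v)}{\Xi(w)}=\big((2p-p')^2-4p-p'\big)(p+p'-2).
\]
Fix $v$ and sum over $w\in\Delta$. The term $w=v$ has $(p,p')=(42,0)$. The neighbours of $v$ have $(p,p')=(1,9)$ or $(0,14)$. Together these contribute
\[
275520+84\cdot288+192\cdot2184=719040 .
\]
For the other $2108$ vertices, $(p,p')=(6+t,12-5t)$ with $t=f(w)$. The inner product is then
\[
(49t^2+t-36)(16-4t)=-196\,t(t-1)(t+2)+976\,t(t-1)+744\,t-576 .
\]
Over these vertices $\sum t(t-1)=168$ and $\sum t=624-2\cdot84=456$. So they contribute $-196Y(v)-710976$. Therefore
\[
0\le\Big\|\sum_{v\in\Delta}\Xi(v)\Big\|^2=\sum_{v\in\Delta}\big(8064-196\,Y(v)\big),
\]
which proves Step 3.

\medskip
Since $288/7<208/5$, Steps 2 and 3 contradict each other. Hence $B$ is empty for every $u$, contrary to Proposition \ref{notall}. This excludes $n=6$ and completes the proof of Theorem \ref{A}. \qed

\end{document}
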